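\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{statement}[theorem]{Statement}
\newtheorem{question}[theorem]{Question}\newcommand{\N}{\mathbb{N}}
\newcommand{\RCA}{\mathsf{RCA}_0}
\newcommand{\ACA}{\mathsf{ACA}_0}
\newcommand{\ATR}{\mathsf{ATR}_0}
\newcommand{\SAC}{\Sigma^1_1\mbox{-}\mathsf{AC}_0}
\newcommand{\WAC}{\mathrm{weak}\mbox{-}\Sigma^1_1\mbox{-}\mathsf{AC}_0}
\newcommand{\DCA}{\Delta^1_1\mbox{-}\mathsf{CA}_0}
\newcommand{\IS}{\mathsf{I}\Sigma^1_1}
\newcommand{\PM}{\mathsf{PM}}
\newcommand{\SM}{\mathsf{SM}}
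\newcommand{\IRT}{\mathsf{IRT}}
\newcommand{\DRT}{\mathsf{DRT}}
\newcommand{\IP}{\mathsf{IP}}
\newcommand{\HYP}{\mathrm{HYP}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\ck}{\omega_1^{\mathrm{CK}}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\GG}{\mathbb{G}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}

\title{The computational strength of disjoint rays\\ and surplus matchings in countable graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Halin proved in 1965 that a graph with $n$ disjoint rays for every $n$ has infinitely many disjoint rays. Barnes, Goh and Shore showed that this is a theorem of hyperarithmetic analysis, and left open whether it implies $\Sigma^1_1$ choice. We prove that it does not imply even $\Delta^1_1$ comprehension. We also find its exact strength. Over $\RCA$, its vertex, edge, directed and undirected forms are all equivalent to a theorem about bipartite matchings, and to the assertion that a tree with infinitely many paths has an infinite sequence of distinct paths.

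Halin's theorem for double rays is strictly stronger, but also fails to imply $\Delta^1_1$ comprehension. The matching theorem for general graphs is equivalent to $\Sigma^1_1$ choice in the presence of $\Sigma^1_1$ induction. Without added induction, none of these theorems implies even unique choice.
\end{abstract}

\section{Introduction}

In a finite bipartite graph, all matchings that cover one side leave the same number of vertices unused on the other. This fails in an infinite graph, because shifting a matching along an alternating ray frees a vertex. Alternating rays are also a source of logical strength. Flood, Jura, Levin and Markkanen \cite{fjlm} used them to derive $\SAC$ from Steffens' perfect matching theorem $\PM$ \cite{steffens}. They showed that the special case which their argument needs, called Collection of $\PM$, is equivalent to $\SAC$.

That argument asks for a ray in each of infinitely many prescribed places. In this paper we determine how much choice is needed to find infinitely many disjoint rays when their places are not prescribed.

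\subsection{The existence of infinitely many rays}

A \emph{ray} is a one-way infinite path, and a \emph{double ray} is a two-way infinite path. In a directed graph, the edges of a ray must point away from its first vertex. \emph{Disjoint} means vertex-disjoint unless we say otherwise.

\begin{theorem}[Halin \cite{halin65,halin70}]\label{thm.halin}
A graph with $n$ disjoint rays for every $n$ has infinitely many disjoint rays. The same holds for double rays.
\end{theorem}

The statement about rays remains true for directed graphs and for edge-disjoint rays; see \cite{bgs}. It also has a counterpart for matchings. Say that a matching \emph{misses} the vertices it does not cover.

\begin{theorem}\label{thm.surplus}
Let $G$ be a countable graph and $A\subseteq V(G)$. If for every $n$ some matching covers $A$ and misses $n$ vertices, then some matching covers $A$ and misses infinitely many vertices.
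\end{theorem}

We call this the \emph{Surplus Matching Theorem}. It follows from a standard exchange argument, given in Section~\ref{sec.surplus}, and we claim no novelty for it as graph theory. When $A$ is one side of a bipartite graph, it is a reformulation of the directed form of Halin's theorem.

\subsection{Measuring the use of choice}

Several theorems on countable matchings lie in the upper part of the reverse mathematics hierarchy. The K\"onig duality theorem is equivalent to $\ATR$, by Aharoni, Magidor and Shore \cite{ams} and Simpson \cite{simpsonkdt}, and the principles in \cite{fjlm} reach $\Pi^1_1$ comprehension.

Halin's theorem lies in a less understood region. Write $\HYP(X)$ for the $\omega$-model of sets hyperarithmetical in $X$. A \emph{theorem of hyperarithmetic analysis} is a sentence which holds in every $\HYP(X)$, and whose $\omega$-models are closed under hyperarithmetical reducibility. The standard logical theories of this kind include, in decreasing order of strength, $\SAC$, $\DCA$ and $\WAC$. The last is choice for arithmetical formulas with unique witnesses. Montalb\'an \cite{montalban} found the first example from ordinary mathematics, and Neeman \cite{neeman08,neeman11} located it among these theories.

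Barnes, Goh and Shore \cite{bgs} proved that the four single-ray forms of Theorem~\ref{thm.halin} and its double-ray form are theorems of hyperarithmetic analysis. They showed that the single-ray forms follow from $\SAC$ and do not follow from $\DCA$, and they obtained reversals to weak choice principles using $\Sigma^1_1$ induction ($\IS$). Their work left open whether any of these five theorems implies $\SAC$, whether the five are equivalent, and whether the extra induction can be removed. We settle these three problems.

Our models descend from Steel's forcing with tagged trees \cite{steel}, which is also the source of the separations in \cite{montalban,neeman08,conidis,goh}. Steel's model adjoins generic paths finitely many at a time, and Halin's theorem fails there for exactly that reason. We adjoin entire pruned subtrees in one model, and suitably thinned infinite families of paths in another. We present the forcing through generic copies of a computable tree, in the sense of \cite{akms}, so that automorphisms take the place of Steel's retagging lemma.

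We follow Simpson \cite{simpson} for reverse mathematics and Sacks \cite{sacks} for hyperarithmetical theory.

\section{Summary of results}

All graphs are countable. As in \cite{bgs}, ``there are $n$'' and ``there are infinitely many'' rays or double rays mean that there is a sequence of them of the stated length.

\begin{statement}
We consider the following sentences of second order arithmetic.
\begin{enumerate}
\item $\IRT$ is Theorem~\ref{thm.halin} for rays, and $\DRT$ is Theorem~\ref{thm.halin} for double rays. (In \cite{bgs} they are $\IRT_{\mathrm{UVS}}$ and $\IRT_{\mathrm{UVD}}$.)
\item $\SM$ is Theorem~\ref{thm.surplus}. One-sided $\SM$ is its restriction to the case where $G$ is bipartite and $A$ is one side of the bipartition.
\item $\IP$ (``infinitely many paths'') is the statement: \emph{if a tree $T\subseteq\N^{<\N}$ has a sequence of $n$ distinct paths for every $n$, then it has an infinite sequence of distinct paths.}
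\end{enumerate}
\end{statement}

Thus $\IP$ says that infinite closed subsets of Baire space are Dedekind infinite. Our first result is that this is all the choice that Halin's theorem contains.

\begin{theorem}\label{thm.equiv}
The following are equivalent over $\RCA$:
\begin{enumerate}
\item $\IP$;
\item $\IRT$;
\item any one of the versions of $\IRT$ for disjoint rays in directed graphs, edge-disjoint rays in graphs, and edge-disjoint rays in directed graphs;
\item One-sided $\SM$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm.sep}
\leavevmode
\begin{enumerate}
\item There is an $\omega$-model of $\RCA+\IRT+\DRT$ in which $\DCA$ fails. In particular, $\IRT$ is strictly weaker than $\SAC$, even given full induction.
\item $\DRT$ implies $\IRT$ over $\RCA$, and there is an $\omega$-model of $\RCA+\IRT$ in which $\DRT$ fails for a forest.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm.ind}
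$\SM$ is equivalent to $\SAC$ over $\RCA+\IS$. However, $\RCA+\SM+\IRT+\DRT$ does not prove $\WAC$.
\end{theorem}

Together with \cite{bgs}, Theorem~\ref{thm.sep} shows that Halin's theorem is incomparable with $\DCA$. So is One-sided $\SM$, which therefore lies strictly between the levels $\ACA$ and $\SAC$ of the classification in \cite{fjlm}. Figure~\ref{fig.summary} shows the three levels that we obtain.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth]
\node (A) at (0,3) {$\SAC\ \leftrightarrow\ \SM\ \leftrightarrow\ $Collection of $\PM$};
\node (B) at (0,1.5) {$\DRT$};
\node (C) at (0,0) {$\IRT\ \leftrightarrow\ \IP\ \leftrightarrow\ $One-sided $\SM$};
\node (D) at (5.5,1.5) {$\DCA$};
\draw[->,double] (A)--(B);
\draw[->,double] (B)--(C);
\draw[->,double] (A)--(D);
\draw[->] (B)-- node {$/$} (D);
\end{tikzpicture}
\caption{The principles compared on $\omega$-models. Double arrows are strict.}
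\label{fig.summary}
\end{figure}

\section{Matchings with infinite surplus}\label{sec.surplus}

We start with the strongest of our principles, for which the usual methods suffice.

\begin{proposition}\label{prop.smupper}
$\SAC$ proves $\SM$.
\end{proposition}

\begin{proof}
Choose matchings $N_n$ such that $N_n$ covers $A$ and misses at least $n$ vertices. Call a pair $(F,Y)$ of a finite edge set and a finite vertex set \emph{good} if, for some $t$, there is a matching $M\subseteq N_0\cup\dots\cup N_t$ which contains $F$, covers $A$ and misses $Y$. These finite unions are locally finite, so by K\"onig's lemma goodness is arithmetical. The pair $(\emptyset,\emptyset)$ is good.

Let $M$ witness that $(F,Y)$ is good. For any $a\in A$, the pair stays good if we add to $F$ the edge of $M$ at $a$. We can also enlarge $Y$. Put $Z=V(F)\cup Y$ and take $n>3|Z|$. Switch $N_n$ to $M$ on the components of $M\mathbin{\Delta}N_n$ that meet $Z$. Each component is a path or a cycle, and contains at most two vertices missed by $N_n$. So the new matching contains $F$, covers $A$, misses $Y$, and misses at least $n-2|Z|>|Y|$ vertices.

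Alternate these two steps by arithmetical recursion. The union of the sets $F$ is the required matching.
\end{proof}

For the reversal we use the \emph{doubling tree} $\widehat T$ of \cite{ams,fjlm}, in which each node of $T$ other than the root is replaced by an edge. These edges cover every vertex except the root. Each path through $T$ uniformly computes a perfect matching of $\widehat T$, and conversely \cite[Lemma~5.1 and the proof of Theorem~5.2]{fjlm}.

\begin{proposition}\label{prop.smlower}
$\SM$ implies $\SAC$ over $\RCA+\IS$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop.lower} below we may work in $\ACA$. By \cite[Theorem~V.1.7$'$]{simpson}, it is enough to choose paths through a given sequence of trees $T_n$, each of which has a path. Let $S_n$ be the product of $T_0,\dots,T_n$. By $\IS$, each $S_n$ has a path, and this path computes paths through $S_0,\dots,S_{n-1}$.

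Let $G$ be the disjoint union of the $\widehat S_n$, with a new vertex $b_n$ joined to the root of $\widehat S_n$. Let $A$ consist of all vertices except the $b_n$. For each $n$, some matching covers $A$ and misses $b_0,\dots,b_n$. So some matching covers $A$ and misses infinitely many $b_n$. It restricts to a perfect matching of infinitely many $\widehat S_n$, and hence yields paths through all the $T_n$.
\end{proof}

\section{Finding disjoint rays}\label{sec.rays}

The known proofs of Halin's theorem begin, like the proof of Proposition~\ref{prop.smupper}, by choosing a witness for each $n$. The principle $\IP$ gives only an infinite sequence of distinct witnesses, and these might all have the same size. We will define \emph{canonical} witnesses, and show that any infinite sequence of distinct canonical witnesses contains arbitrarily many rays with disjoint tails.

We use the normal form given by least Skolem functions \cite[Lemma~V.5.4]{simpson}. In $\ACA$, the solutions of an arithmetical formula correspond bijectively to the paths through a tree, and both directions of the correspondence are arithmetical. So over $\ACA$, $\IP$ applies to the solutions of any arithmetical formula.

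\subsection{Canonical linkages}

We work in $\ACA$. To treat the vertex and edge versions together, fix a directed graph $D$ and a function $h\colon V(D)\to\N$. A ray is \emph{proper} if $h$ tends to infinity along it. If $h(v)=v$, every ray is proper. Write $V_t=\{v:h(v)<t\}$, and call a set \emph{small} if it is the union of some $V_t$ and a finite set. Small sets are coded by numbers, and each meets every proper ray finitely often.

\begin{definition}
A \emph{linkage} is a nonempty finite sequence of disjoint proper rays. Two linkages \emph{have the same tails} if their rays can be paired off so that paired rays share a tail.

A \emph{position} is a pair $(\bar P,X)$, where $\bar P=(P_1,\dots,P_m)$ is a sequence of disjoint nonempty finite paths and $X$ is small. A linkage $(R_1,\dots,R_m)$ \emph{realizes} this position if each $R_i$ begins with $P_i$ and avoids $X$ afterwards. The \emph{profile} $\delta(\cR)$ of a linkage $\cR$ is the set of positions realized by linkages with the same tails as $\cR$.
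\end{definition}

A linkage with the same tails as $\cR$ is specified by $\cR$ and a number. So $\delta(\cR)$ is uniformly arithmetical in $\cR$.

A finite family of proper rays is \emph{free} if any two of its members have finite intersection. The members then have disjoint tails, and we define the profile of the family to be the profile of these tails. We say that $\cR$ is \emph{matched into} $\cS$ if there is an injection $\cR\to\cS$ under which every ray meets its image infinitely often. The following use of Menger's theorem is adapted from the classical proof of Halin's theorem (see \cite[Section~8.2]{diestel}).

\begin{lemma}\label{lem.switch}
If $\cR$ and $\cS$ are free families of the same size $m$, and $\cR$ is matched into $\cS$, then $\delta(\cR)=\delta(\cS)$.
\end{lemma}

\begin{proof}
By symmetry it suffices to show that each $(\bar P,X)\in\delta(\cS)$ lies in $\delta(\cR)$. Take a linkage witnessing $(\bar P,X)\in\delta(\cS)$, and let $S_i$ be the part of its $i$th ray which starts at the last vertex $a_i$ of $P_i$. Take disjoint tails $R_1,\dots,R_m$ of the rays of $\cR$ which avoid $X\cup V(\bar P)$, numbered so that $R_i\cap S_i$ is infinite.

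For $t=1,\dots,m+1$ in turn, choose vertices $x_i^t\in R_i\cap S_i$. Let $S^t$ be the union of the initial segments of the $S_i$ ending at $x_i^t$, and let $R^t$ be the union of the tails of the $R_i$ starting at $x_i^t$. We make the choices so that $S^t\cap R^{t+1}=\emptyset$. Then $R^{t+1}\subseteq R^t$. For $t\le m$, let $W_i^t$ be the walk that follows $S_i$ from $a_i$ to $x_i^t$ and then follows $R_i$ to $x_i^{m+1}$. Let $K$ be the union of all these walks.

A vertex lying on two of $W_1^t,\dots,W_m^t$ belongs to $S^t\cap R^t$, and for a given vertex this happens for at most one $t$. So if $|Y|<m$, there is a $t\le m$ for which each vertex of $Y$ lies on at most one of these $m$ walks. One of the walks then avoids $Y$. By the finite Menger theorem, $K$ contains $m$ disjoint paths from $\{a_1,\dots,a_m\}$ to $\{x_1^{m+1},\dots,x_m^{m+1}\}$.

The graph $K$ meets $X\cup V(\bar P)$ only in the $a_i$, and meets $R^{m+1}$ only in the $x_i^{m+1}$. So $\bar P$, followed by these paths and then by $R^{m+1}$, is a linkage witnessing $(\bar P,X)\in\delta(\cR)$.
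\end{proof}

\begin{lemma}\label{lem.exchange}
Let $\cR$ and $\cS$ be free families such that $\cR$ is not matched into $\cS$. Then $\cS$ is matched into some free family $\cS'\subseteq\cR\cup\cS$ of size $|\cS|+1$.
\end{lemma}

\begin{proof}
For $\cR'\subseteq\cR$, let $N(\cR')$ consist of the rays in $\cS$ that meet a member of $\cR'$ infinitely often. By Hall's theorem there is a minimal $\cR'$ with $|N(\cR')|<|\cR'|$. Fix $R\in\cR'$. By minimality and Hall's theorem, $\cR'\setminus\{R\}$ is matched into $N(\cR')$, necessarily bijectively. Take $\cS'=(\cS\setminus N(\cR'))\cup\cR'$.
\end{proof}

The main step is to recover a linkage from a profile without making any choices.

\begin{lemma}\label{lem.selector}
There is an arithmetical operation $\lambda$ such that, for every linkage $\cR$, $\lambda(\delta(\cR))$ is a linkage with profile $\delta(\cR)$.
\end{lemma}

\begin{proof}
Write $\delta=\delta(\cR)$. We define positions $(\bar P^s,X^s)\in\delta$, starting with the least member of $\delta$. At step $s$, let $(\bar Q,Y)$ be the $s$th member of $\delta$. Choose the least pair $(\bar P^{s+1},\bar Q')$ of sequences of disjoint paths such that:
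\begin{enumerate}
\item each $P_i^{s+1}$ properly extends $P_i^s$ by vertices outside $X^s$;
\item each $Q_i'$ extends $Q_i$ by vertices outside $Y$;
\item $\bar P^{s+1}$ and $\bar Q'$ have the same set of last vertices;
\item $(\bar P^{s+1},X^{s+1})\in\delta$, where $X^{s+1}=X^s\cup Y\cup V(\bar Q')\cup V_s$.
\end{enumerate}
Such a pair exists. Indeed, take linkages with the same tails as $\cR$ which realize $(\bar P^s,X^s)$ and $(\bar Q,Y)$. Cut both at the same points of their common tails, beyond $\bar P^s$ and $\bar Q$, and so far out that the remainders avoid $V_s$. The initial segments satisfy (1)--(4).

Let $\cL=\lambda(\delta)$ be the limit of the $\bar P^s$. It is defined from $\delta$, $D$ and $h$ alone. It is a linkage, and it realizes every $(\bar P^s,X^s)$. If $(\bar Q,Y)$ is the $s$th member of $\delta$, then $\bar Q'$ followed by the part of $\cL$ beyond $\bar P^{s+1}$ is a linkage realizing $(\bar Q,Y)$. Thus $\delta\subseteq\delta(\cL)$.

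Conversely, suppose $\cL'$ has the same tails as $\cL$ and realizes $(\bar Q,Y)$. Choose $s$ so large that $X^s$ contains $Y$ and the finite set $V(\cL')\setminus V(\cL)$, and so that the last vertices of $\bar P^s$ lie on the common tails, beyond $\bar Q$. Cut $\cL'$ at these vertices to obtain $\bar Q'$. Then $V(\bar Q')\subseteq V(\bar P^s)\cup X^s$. Take a linkage with the same tails as $\cR$ which realizes $(\bar P^s,X^s)$. Its part beyond $\bar P^s$ avoids $V(\bar Q')\cup Y$. Appending this part to $\bar Q'$ shows that $(\bar Q,Y)\in\delta$.
\end{proof}

\begin{definition}
A linkage $\cR$ is \emph{canonical} if $\cR=\lambda(\delta(\cR))$.
\end{definition}

This is an arithmetical property. By Lemma~\ref{lem.selector}, every linkage has the same profile, and hence the same size, as exactly one canonical linkage.

\begin{lemma}\label{lem.count}
Let $\cS$ be a free family. Among any $2^{|\cS|}+1$ distinct canonical linkages, there is one, say $\cR$, such that $\cR\cup\cS$ contains a free family larger than $\cS$.
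\end{lemma}

\begin{proof}
Otherwise all of them are matched into $\cS$, by Lemma~\ref{lem.exchange}. Two are then matched onto the same subfamily. By Lemma~\ref{lem.switch} these two have the same profile, so they are equal.
\end{proof}

\subsection{Proofs of \texorpdfstring{$\IRT$}{IRT} and One-sided \texorpdfstring{$\SM$}{SM}}

\begin{theorem}\label{thm.proper}
$\ACA+\IP$ proves that if $D$ has linkages of every finite size, then $D$ has infinitely many disjoint proper rays.
\end{theorem}

\begin{proof}
From a linkage of size $n$ we obtain canonical linkages of sizes $1,\dots,n$. So $\IP$ gives an infinite sequence of distinct canonical linkages. Let $\cF$ list all their rays. By Lemma~\ref{lem.count} and arithmetical induction, $\cF$ has free subfamilies of every finite size.

For each $m\ge1$ we define a sequence $\bar P^m$ of $m$ paths and a free family $\cS_m\subseteq\cF$ with $(\bar P^m,V_m)\in\delta(\cS_m)$. The case $m=1$ is immediate. Given $\bar P^m$ and $\cS_m$, apply Lemma~\ref{lem.exchange} with a free subfamily of $\cF$ of size $m+1$. This gives a free family $\cS_{m+1}$ and a ray $R\in\cS_{m+1}$ such that $\cS_m$ is matched onto $\cS_{m+1}\setminus\{R\}$. By Lemma~\ref{lem.switch}, some linkage with the tails of $\cS_{m+1}\setminus\{R\}$ realizes $(\bar P^m,V_m)$. Add to it a tail of $R$ disjoint from it. Let $\bar P^{m+1}$ consist of initial segments of these $m+1$ rays which properly extend $\bar P^m$, and beyond which the rays avoid $V_{m+1}$.

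Each step searches for a number satisfying a condition arithmetical in $\cF$. The limit of the $\bar P^m$ is an infinite sequence of disjoint proper rays.
\end{proof}

\begin{corollary}\label{cor.upper}
$\ACA+\IP$ proves all four versions of $\IRT$, and One-sided $\SM$.
\end{corollary}

\begin{proof}
For disjoint rays take $h(v)=v$, replacing each undirected edge by two opposite directed edges.

For edge-disjoint rays in $G$, let the vertices of $D$ be the edges of $G$, and let $h(e)$ be the smaller endpoint of $e$. If $G$ is directed, put $e\to f$ when the head of $e$ is the tail of $f$. If $G$ is undirected, put $e\to f$ when $e$ and $f$ share a vertex. Edge-disjoint rays of $G$ give disjoint proper rays of $D$. Conversely, the edges on a proper ray of $D$ form an infinite locally finite subgraph of $G$, all of whose vertices can be reached from one of them. By K\"onig's lemma this subgraph contains a ray, which can be found by a uniform arithmetical procedure.

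For One-sided $\SM$, let $G$ have sides $A$ and $B$, and regard matchings that cover $A$ as injections $A\to B$. Fix one, $M$. We may assume that it misses only $k$ vertices, for some finite $k$. Define a directed graph on $A$ by putting $a\to a'$ if $a\ne a'$ and $a$ is adjacent to $M(a')$. Suppose $N$ covers $A$ and misses $n+2k$ vertices. At least $n+k$ of these have the form $M(a)$. From each such $a$, iterate the partial injection $M^{-1}\circ N$. The resulting paths are disjoint and at most $k$ of them end, so there are $n$ disjoint rays.

Hence there are infinitely many disjoint rays. For each edge $a\to a'$ on one of them, match $a$ to $M(a')$, and keep $M$ elsewhere. The new matching misses $M(a)$ whenever $a$ is the first vertex of one of the rays.
\end{proof}

\subsection{Lower bounds}

The reversals are short. The implications from Halin's theorems to $\ACA$ are already in \cite{bgs}.

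\begin{proposition}\label{prop.lower}
Over $\RCA$, $\IP$ implies $\ACA$. Moreover, $\IP$ follows from each version of $\IRT$, from One-sided $\SM$, and from $\DRT$.
\end{proposition}

\begin{proof}
Let $g\colon\N\to\N$ be injective. Form a tree containing $\langle(i,s)\rangle^\frown0^j$ exactly when
\[
\bigl(s=0\ \text{ or }\ g(s-1)<i\bigr)\quad\text{and}\quad g(u)\ge i\ \text{ for }s\le u<s+j.
\]
For each $i$ there is exactly one $s$ such that $(i,s)$ begins a path, namely the least strict bound of $\{u:g(u)<i\}$. This bound exists in $\RCA$, and it computes the bounds for all smaller $i$. So $\IP$ applies. An infinite sequence of distinct paths involves arbitrarily large $i$, and therefore computes the range of $g$.

Now let $T$ satisfy the hypothesis of $\IP$. View it as a graph, directed away from the root if necessary. Finitely many distinct paths have disjoint tails. Every ray eventually moves only upward, and so computes a path. Edge-disjoint rays compute distinct paths. This deals with the four versions of $\IRT$.

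For One-sided $\SM$, take sides $A=\{a_\sigma:\sigma\in T\}$ and $B=\{b_\sigma:\sigma\in T\}$, and join $a_\sigma$ to $b_\tau$ if $\tau$ is $\sigma$ or a child of $\sigma$. Shifting the matching $a_\sigma\mapsto b_\sigma$ along $n$ disjoint tails frees $n$ vertices. Conversely, suppose a matching covers $A$ and misses $b_\sigma$. Then $a_\sigma$ is matched to $b_\tau$ for a child $\tau$ of $\sigma$, $a_\tau$ is matched to $b_{\tau'}$ for a child $\tau'$ of $\tau$, and so on. Distinct missed vertices give distinct paths in this way.

Finally, assume $\DRT$. For each $(i,s)$ take a copy of the path on those integers $j$ for which $\langle(i,s)\rangle^\frown0^{|j|}$ is in the first tree above. Applying $\DRT$ to the disjoint union gives the range of $g$, so we have $\ACA$. Given $T$, take two copies of $T$ and join corresponding nodes. Then $n$ distinct paths give $n$ disjoint double rays. For each ray of this graph there is a unique path $f$ through $T$ such that the ray contains a copy of $f{\upharpoonright}\ell$ for all large $\ell$. At most two disjoint rays have the same $f$, and $\IP$ follows.
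\end{proof}

Corollary~\ref{cor.upper} and Proposition~\ref{prop.lower} prove Theorem~\ref{thm.equiv}.

\section{Generic copies of a labeled tree}\label{sec.generic}

From now on we work in ordinary mathematics. We use the following standard facts.

\begin{enumerate}
\item[(F1)] $\HYP(X)$ consists of the $\Delta^1_1(X)$ sets, and satisfies $\SAC$ \cite[Section~VIII.4]{simpson}. By the results above, it therefore satisfies $\SM$ and $\IP$. It also satisfies $\DRT$ \cite{bgs}.
\item[(F2)] There is a computable linear order $H$ which is ill-founded, but in which every nonempty $\Delta^1_1$ set has a least element \cite{harrison}.
\item[(F3)] In Baire space, comeagerly many $\pi$ satisfy $\omega_1^\pi=\ck$. If the sets $B_n$ are uniformly $\Delta^1_1$, then ``$B_n$ is comeager in the basic open set $[p]$'' is a $\Delta^1_1$ relation of $n$ and $p$ \cite{feferman,kechris}; see also \cite[Section~IV.3]{sacks}.
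\end{enumerate}

\subsection{The tree and the forcing}

Fix a computable rooted tree $\TT$ with vertex set $\omega$ and root $0$, given by its parent function, and with computable labels in $H\cup\{\infty\}$, as follows. The root is labeled $\infty$. A node labeled $\infty$ has infinitely many children with each label. A node labeled $a\in H$ has infinitely many children with each label $b<_Ha$, and no other children. Let $U$ be the set of nodes labeled $\infty$, and fix a computable branch $P\subseteq U$. (A \emph{branch} is a ray starting at the root.)

The \emph{type} of a node is its label if that label lies in the well-founded part of $H$. All other nodes have the single type \emph{wild}. A node is wild exactly when it lies on a branch, and otherwise its type is determined by its rank. So every automorphism of the unlabeled rooted tree $\TT$ preserves types.

Call a set $V$ of wild nodes \emph{thick} if it contains the root, is closed under parents, and each of its members has infinitely many children in $V$ and infinitely many wild children outside $V$. The set $U$ is thick. It stays thick if we delete finitely many non-root nodes together with their descendants. Below, \emph{finite subtrees} contain the root and are closed under parents.

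\begin{lemma}\label{lem.homog}
The trees above any two wild nodes are isomorphic. Moreover, let $V$ and $V'$ be thick, and let $e$ be a type-preserving isomorphism between finite subtrees such that $x\in V\leftrightarrow e(x)\in V'$. Then $e$ extends to an automorphism of $\TT$ carrying $V$ onto $V'$.
\end{lemma}

\begin{proof}
The ill-founded part of $H$ has no least element, so each wild node has infinitely many children of every type. A node of type $a\in H$ has infinitely many children of each type below $a$, and no others. The first assertion follows by building an isomorphism level by level.

For the second, let the \emph{kind} of a node be its type together with its membership in the thick set. A node has either no children or infinitely many children of each kind, and which of these holds depends only on its own kind. So $e$ can be extended level by level, preserving kinds.
\end{proof}

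Let $\GG$ be the group of sequences $\pi=(\pi_i)_{i\in\omega}$ of permutations of $\omega$ fixing $0$, with the product topology. Let $T_i^\pi$ be the copy of the unlabeled tree for which $\pi_i\colon T_i^\pi\to\TT$ is an isomorphism. For a computable set $K\subseteq\omega$, put
\[
X_K^\pi=\bigoplus_{i\in\omega}T_i^\pi\ \oplus\ \bigoplus_{i\in K}\pi_i^{-1}(P),
\qquad
Y_K^\pi=\bigoplus_{i\in\omega}T_i^\pi\ \oplus\ \bigoplus_{i\in K}\pi_i^{-1}(U).
\]
We let $W$ range over the symbols $X_K$ and $Y_K$. Let $\Aut(W)$ consist of those $g\in\GG$ such that every $g_i$ is an automorphism of $\TT$ and, for $i\in K$, preserves $P$ (if $W=X_K$) or $U$ (if $W=Y_K$). Thus $W^{g\pi}=W^\pi$ if and only if $g\in\Aut(W)$.

A \emph{condition} is a sequence $p=(p_i)$ of finite injections fixing $0$, whose ranges are finite subtrees of $\TT$, and almost all of which have domain $\{0\}$. The sets $[p]=\{\pi:p\subseteq\pi\}$ form a base for $\GG$. For a Borel set $B$, write $p\Vdash B$ if $B$ is comeager in $[p]$. This is a computable presentation of Cohen forcing, so (F3) applies to it.

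A \emph{name over $W$} is a map $\Phi\colon\GG\to\omega^\omega$ which applies a fixed Turing functional to a fixed iterated jump $(W^\pi)^{(a)}$ with $a\in\mathcal O$, taking the value $0$ wherever the computation diverges. There are countably many names, and they have the following properties.
\begin{itemize}
\item If $\omega_1^\pi=\ck$, then the functions in $\HYP(W^\pi)$ are exactly the values at $\pi$ of the names over $W$.
\item The relation $p\Vdash\Phi(n)=m$ is $\Delta^1_1$ in $p,n,m$, by (F3).
\item If $p$ forces a statement about names over $W$, and $g\in\Aut(W)$, then $gp$ forces the same statement. This holds because $\pi\mapsto g\pi$ is a homeomorphism which preserves $W^\pi$.
\end{itemize}

Only countably many Borel sets are forced in the arguments below, since each is specified by finitely many names and numbers. By the Baire category theorem we can fix, for the rest of the paper, a point $\pi$ with $\omega_1^\pi=\ck$ such that $\pi$ lies in one of these sets if and only if some $p\subseteq\pi$ forces it. We write $T_i$ for $T_i^\pi$.

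\subsection{Which sets the copies define}

We first show that the only branches available are those we have supplied.

\begin{lemma}\label{lem.branches}
If $i\notin K$, then $T_i$ has no branch in $\HYP(X_K^\pi)$ or $\HYP(Y_K^\pi)$. If $i\in K$, then $\pi_i^{-1}(P)$ is its only branch in $\HYP(X_K^\pi)$.
\end{lemma}

\begin{proof}
Suppose $\Phi(\pi)$ is a counterexample, where $\Phi$ is a name over the relevant $W$ and lists the nodes of the branch in order. Choose a non-root node $y=\Phi(\pi)(j_0)$, with $\pi_i(y)\notin P$ in the case $i\in K$. Let $p\subseteq\pi$ force that $\Phi$ is a branch of the $i$th tree with $\Phi(j_0)=y$, and assume $y\in\dom p_i$.

If $p_i(y)$ is labeled $\infty$, exchange the tree above it with the tree above a wild sibling labeled in $H$. This defines some $g\in\Aut(W)$. After replacing $p$ by $gp$, we have a condition which forces the same statement and for which $p_i(y)$ has its label in $H$.

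Let $C$ be the set of $a\in H$ such that, for some $q\supseteq p$, some $j$ and some $z\in\dom q_i$, we have $q\Vdash\Phi(j)=z$ and $q_i(z)$ has label $a$. Then $C$ is $\Delta^1_1$ and nonempty. Any such $q$ can be extended to decide $\Phi(j+1)$ and its image in $\TT$, which is a child of $q_i(z)$. So $C$ has no least element, contradicting (F2).
\end{proof}

The next lemma turns symmetry into definability.

\begin{lemma}\label{lem.invariant}
Let $\Phi$ be any name and let $p\subseteq\pi$. Suppose that whenever $g\in\Aut(W)$ and both $q$ and $gq$ extend $p$, the conditions $q$ and $gq$ do not force different values for any $\Phi(n)$. Then $\Phi(\pi)\in\HYP(W^\pi)$.
\end{lemma}

\begin{proof}
We claim that
\[
\Phi(\pi)(n)=m\iff \exists q\supseteq p\ \exists\rho\in[q]\ \bigl(q\Vdash\Phi(n)=m\ \wedge\ W^\rho=W^\pi\bigr).
\]
For the forward direction take $\rho=\pi$. For the converse, note that $g=\pi\rho^{-1}\in\Aut(W)$. Choose $q'\subseteq\pi$ which forces the true value of $\Phi(n)$ and whose domain contains that of $q$. Then $q'\supseteq p$ and $g^{-1}q'\supseteq q$. By hypothesis, the true value is $m$.

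So the graph of the function $\Phi(\pi)$ is $\Sigma^1_1(W^\pi)$, and hence $\Delta^1_1(W^\pi)$.
\end{proof}

We apply this twice, once for each of our $\omega$-models.

\begin{lemma}\label{lem.intersect}
If $K$, $J$ and $J'$ are pairwise disjoint computable sets, then
\[
\HYP(X^\pi_{K\cup J})\cap\HYP(X^\pi_{K\cup J'})=\HYP(X^\pi_K).
\]
\end{lemma}

\begin{proof}
One inclusion is clear. For the other, let $\Phi$ and $\Phi'$ be names over $X_{K\cup J}$ and $X_{K\cup J'}$, and let $p\subseteq\pi$ force $\Phi=\Phi'$. Suppose $g\in\Aut(X_K)$, both $q$ and $gq$ extend $p$, and $q\Vdash\Phi(n)=m$. Write $g=g''g'$, where $g'$ agrees with $g$ on the coordinates in $J'$ and is the identity elsewhere. Then $g'\in\Aut(X_{K\cup J})$, $g''\in\Aut(X_{K\cup J'})$ and $g'q\supseteq p$. So $g'q$ forces $\Phi(n)=m$, and hence $\Phi'(n)=m$. Therefore $gq$ forces $\Phi'(n)=m$, and hence $\Phi(n)=m$. Now apply Lemma~\ref{lem.invariant}.
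\end{proof}

Adjoining a copy of $U$ adds branches. However, it adds nothing that can be singled out by an arithmetical formula.

\begin{lemma}\label{lem.key}
Let $K\subseteq L$ be finite. If an arithmetical formula with parameters in $\HYP(Y_K^\pi)$ has only finitely many solutions in $\HYP(Y_L^\pi)$, then these solutions all lie in $\HYP(Y_K^\pi)$.
\end{lemma}

\begin{proof}
Pass to the tree normal form, and restrict the tree to a node which isolates the solution in question. We then have names $\Psi$ over $Y_K$ and $\Phi$ over $Y_L$ such that $\Phi(\pi)$ is the only path through the tree $\Psi(\pi)$ in $\HYP(Y_L^\pi)$. Let $B$ be the Borel set of all $\rho$ such that $\Phi(\rho)$ is the one and only path through $\Psi(\rho)$ among the values at $\rho$ of names over $Y_L$. Take $p\subseteq\pi$ forcing $B$.

We verify the hypothesis of Lemma~\ref{lem.invariant} for $W=Y_K$. Let $g\in\Aut(Y_K)$, let $q$ and $q'=gq$ extend $p$, and suppose that they force $\Phi(n)=m$ and $\Phi(n)=m'$ respectively. Note that $g_i$ fixes $\ran p_i$ pointwise.

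For $i\in L\setminus K$, obtain $V_i$ from $U$ by deleting the nodes of $\ran q_i\setminus\ran p_i$ and their descendants. Define $V_i'$ in the same way from $q_i'$. Both sets are thick. Since $\ran p_i$ is closed under parents,
\[
V_i\cap\ran q_i=U\cap\ran p_i=V_i'\cap\ran q_i'.
\]
By Lemma~\ref{lem.homog}, there is an automorphism $\gamma_i$ of $\TT$ which fixes $\ran p_i$ pointwise and carries $V_i$ onto $U$. There is also an automorphism $e_i$ which agrees with $g_i$ on $\ran q_i$ and carries $V_i$ onto $V_i'$. For $i\notin L\setminus K$, let $\gamma_i$ be the identity and let $e_i=g_i$. Put $\gamma'=\gamma e^{-1}$. Then $\gamma,\gamma'\in\Aut(Y_K)$, the map $\gamma_i'$ carries $V_i'$ onto $U$ for $i\in L\setminus K$, and
\[
r:=\gamma q=\gamma'q'\supseteq p.
\]

For comeagerly many $\rho\in[q]$, we have $\rho\in B$, $\gamma\rho\in B$, $\omega_1^\rho=\ck$ and $\Phi(\rho)(n)=m$. Fix such a $\rho$. The set $Y_L^{\gamma\rho}$ is obtained from $Y_L^\rho$ by replacing $\rho_i^{-1}(U)$ with $\rho_i^{-1}(V_i)$ for $i\in L\setminus K$. This only deletes finitely many nodes and their descendants, so $Y_L^{\gamma\rho}\le_TY_L^\rho$. Therefore $\Phi(\gamma\rho)$ lies in $\HYP(Y_L^\rho)$. It is a path through $\Psi(\gamma\rho)=\Psi(\rho)$, so uniqueness gives $\Phi(\gamma\rho)=\Phi(\rho)$.

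Thus $r\Vdash\Phi(n)=m$. The same argument with $q'$ and $\gamma'$ gives $r\Vdash\Phi(n)=m'$. Hence $m=m'$.
\end{proof}

\section{Separating the principles}\label{sec.models}

\subsection{Halin's theorems do not imply \texorpdfstring{$\Delta^1_1$}{Delta-1-1} comprehension}

Fix $Z\in2^\omega\setminus\HYP(\pi)$. Put
\[
K_k=\{2n+Z(n):n<k\},\qquad \cM_k=\HYP(Y^\pi_{K_k}),\qquad \cM=\bigcup_k\cM_k.
\]
The union is increasing, so $\cM$ is an $\omega$-model of $\ACA$. Each $K_k$ is finite, so $\cM\subseteq\HYP(\pi)$.

\begin{theorem}\label{thm.M}
$\cM$ satisfies $\IP$ and does not satisfy $\DCA$.
\end{theorem}

\begin{proof}
Let $S\in\cM_k$ be a tree with infinitely many paths in $\cM$. If $S$ had only finitely many paths in each $\cM_l$, then by Lemma~\ref{lem.key} all its paths in $\cM$ would lie in $\cM_k$, a contradiction. So $S$ has infinitely many paths in some $\cM_l$, and $\cM_l$ satisfies $\IP$.

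The subtree $\pi_i^{-1}(U)$ has no leaves, so a branch of $T_i$ can be computed from it. By Lemma~\ref{lem.branches}, $T_i$ therefore has a branch in $\cM$ exactly when $i\in\bigcup_kK_k$. So in $\cM$,
\[
Z(n)=1\iff T_{2n+1}\text{ has a branch}\iff T_{2n}\text{ has no branch}.
\]
Since $Z\notin\cM$, $\Delta^1_1$ comprehension fails.
\end{proof}

To treat double rays we need the following fact, which is a standard argument about ends.

\begin{lemma}\label{lem.ends}
The following holds in every $\omega$-model of $\ACA$. Suppose there is a finite bound on the number of disjoint double rays in a graph $G$. Let $R$ be a ray, and for finite $X\subseteq V(G)$ let $C(X)$ be the component of $G-X$ containing a tail of $R$. Then for some $X$ there is a finite bound on the number of disjoint rays in $C(X)$.
\end{lemma}

\begin{proof}
Call a ray \emph{equivalent} to $R$ if it has a tail in every $C(X)$. Suppose first that every $C(X)$ contains a ray inequivalent to $R$. Given $X$, take such a ray in $C(X)$, take $X'\supseteq X$ such that a tail of this ray avoids $C(X')$, and take another such ray in $C(X')$. Join the two tails in $C(X)$ to form a double ray. It is disjoint from $C(X'')$ for all large enough $X''$. Repeating this gives arbitrarily many disjoint double rays, a contradiction.

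So for some $X$, all rays in $C(X)$ are equivalent to $R$. Take $N$ disjoint rays in $C(X)$. Call two of them \emph{adjacent} if, for every finite set, they are joined by a path which avoids that set and the other $N-2$ rays. Since the rays are equivalent, this adjacency graph is connected. If $N$ is large relative to $n$, it contains a path with $2n$ vertices or a vertex with $2n$ neighbors. In the first case, join consecutive rays in pairs by disjoint paths. In the second case, join the neighbors in pairs, through successively later segments of the central ray. Either way we obtain $n$ disjoint double rays. Hence $N$ is bounded.
\end{proof}

\begin{theorem}\label{thm.MDRT}
$\cM$ satisfies $\DRT$.
\end{theorem}

\begin{proof}
Let $G\in\cM_k$ have arbitrarily many disjoint double rays in $\cM$. By (F1), it suffices to show that this is already true in some $\cM_l$. Suppose instead that each $\cM_l$ with $l\ge k$ has a finite bound. We show that if there are $m$ disjoint double rays in $\cM_l$, then there are $m$ in $\cM_k$. This contradicts the bound for $\cM_k$.

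Delete one edge from each of the $m$ double rays, to obtain a linkage $\cR$ of size $2m$. Apply Lemma~\ref{lem.ends} in $\cM_l$ to each of its rays, and let $X$ be the union of the resulting finite sets. Let $G'$ be the subgraph induced by the components of $G-X$ that contain tails of $\cR$, together with the finitely many other vertices of $\cR$. Then $G'$ is arithmetical in $G$, so $G'\in\cM_k$. In $\cM_l$ there is a finite bound on the number of disjoint rays in $G'$.

By Lemma~\ref{lem.count}, applied to a largest free family, $G'$ has only finitely many canonical linkages in $\cM_l$. By Lemma~\ref{lem.key} they all lie in $\cM_k$. One of them has profile $\delta(\cR)$. So some linkage with the same tails as this one has the same first vertices as $\cR$, and it too lies in $\cM_k$. Restoring the $m$ deleted edges gives $m$ disjoint double rays in $\cM_k$.
\end{proof}

This proves part (1) of Theorem~\ref{thm.sep}.

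\subsection{Double rays are harder to find than rays}

Our second model has many isolated branches. We add them in infinite batches, and choose the batches so that any given tree eventually gains either no new paths or infinitely many at once.

\begin{theorem}\label{thm.N}
There is an $\omega$-model $\cN$ of $\ACA+\IP$ in which $\DRT$ fails for a forest.
\end{theorem}

\begin{proof}
Computably partition $\omega$ into infinite sets $I_n$. We choose infinite computable sets $J_n\subseteq I_n$, and put
\[
L_n=J_0\cup\dots\cup J_{n-1},\qquad \cN_n=\HYP(X^\pi_{L_n}),\qquad \cN=\bigcup_n\cN_n.
\]
At stage $n$ we consider finitely many trees from $\cN_n$, in such a way that every tree in $\cN$ is considered at all sufficiently late stages.

At stage $n$, call an infinite computable set $J\subseteq I_n$ \emph{idle} for a tree $S$ if every path through $S$ in $\HYP(X^\pi_{L_n\cup J})$ lies in $\cN_n$. Infinite computable subsets of idle sets are idle. Shrinking $I_n$ finitely many times, we find $J_n$ such that, for each $S$ under consideration, one of the following holds:
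\begin{enumerate}
\item[(a)] $J_n$ is idle for $S$;
\item[(b)] no infinite computable subset of $J_n$ is idle for $S$.
\end{enumerate}
In case (b), split $J_n$ into infinitely many infinite computable sets. Each contributes a path through $S$ in $\cN_{n+1}\setminus\cN_n$, and these paths are distinct by Lemma~\ref{lem.intersect}.

Let $S$ have infinitely many paths in $\cN$. If (b) ever holds for $S$, then $S$ has infinitely many paths in some $\cN_n$. The same is true otherwise, because $S$ then gains no paths after some stage. Since $\cN_n$ satisfies $\IP$, it follows that $\cN$ does.

Let $G\in\cN_0$ be the disjoint union of the trees $T_i$, with new vertices $c_n$, where $c_n$ is joined to the root of $T_i$ for each $i\in I_n$. This is a forest. Any two members of $J_n$ give a double ray through $c_n$, so in $\cN$ there are arbitrarily many disjoint double rays.

By Lemma~\ref{lem.branches}, each $T_i$ has at most one branch in $\cN$. So every double ray of $G$ in $\cN$ passes through some $c_n$. An infinite sequence of disjoint double rays in $\cN_k$ would therefore include one through some $c_n$ with $n\ge k$. This would give a branch in $\cN_k$ of a tree $T_i$ with $i\notin L_k$, contrary to Lemma~\ref{lem.branches}.
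\end{proof}

With Theorem~\ref{thm.equiv} and Proposition~\ref{prop.lower}, this proves part (2) of Theorem~\ref{thm.sep}.

\begin{question}
Is $\DRT$ equivalent to $\IP$ together with a natural choice principle for isolated paths?
\end{question}

Bowler, Carmesin and Pott \cite{bcp} proved the analogue of $\DRT$ for edge-disjoint double rays. Our results do not cover that theorem, nor double rays in directed graphs. Note that the forest above does have infinitely many edge-disjoint double rays in $\cN$.

\begin{question}
Does $\IP$ prove the theorem of Bowler, Carmesin and Pott?
\end{question}

\subsection{The role of induction}

Neeman \cite{neeman11} showed that the reversal of Jullien's indecomposability theorem to $\WAC$ needs more induction than $\RCA$ provides. The same is true of all the principles in this paper.

\begin{theorem}\label{thm.nonstandard}
$\ACA+\SM+\DRT$ does not prove $\WAC$.
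\end{theorem}

\begin{proof}
Take an elementary extension of the full standard model of second order arithmetic which contains a nonstandard number $b$. For each internally finite set $F\subseteq[0,b)$, let $\mathcal H_F$ be $\HYP(X_F^\pi)$ as interpreted in this extension. By elementarity and (F1), each $\mathcal H_F$ satisfies $\ACA+\SM+\DRT$. Let $\mathcal H$ have the same numbers as the extension, and let its sets be those which lie in $\mathcal H_F$ for some $F$ of \emph{standard} finite size. This is a directed union, so it satisfies $\ACA$.

By Lemma~\ref{lem.branches} and elementarity, each $T_i$ with $i<b$ has exactly one branch in $\mathcal H$, and this branch lies in $\mathcal H_F$ only if $i\in F$. So $\mathcal H$ contains no sequence of all these branches. Thus $\WAC$ fails for the formula ``either $i<b$ and $X$ is a branch of $T_i$, or $i\ge b$ and $X=\emptyset$.''

Now take an instance of $\SM$ or $\DRT$ whose hypothesis holds in $\mathcal H$. It lies in $\mathcal H_{F_0}$ for some $F_0$ of standard size. Working in the extension, consider all $F$ with $F_0\subseteq F\subseteq[0,b)$ such that the hypothesis fails in $\mathcal H_F$. For each, let $n_F$ be the least $n$ for which $\mathcal H_F$ contains no witness. There are at most $2^b$ such sets $F$, so some number $n^*$ of the extension exceeds every $n_F$.

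A witness for $n^*$ lies in $\mathcal H_F$ for some $F\supseteq F_0$ of standard size, and it yields witnesses for all smaller $n$. So the hypothesis holds in this $\mathcal H_F$. Therefore $\mathcal H_F$, and with it $\mathcal H$, contains a solution.
\end{proof}

Since $\DRT$ implies $\IRT$, Theorem~\ref{thm.nonstandard} and Propositions~\ref{prop.smupper} and~\ref{prop.smlower} prove Theorem~\ref{thm.ind}.

\end{document}
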